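\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{oldtheorem}{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ijbar}{{i\overline j}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Convexity of the K\"ahler-Einstein Potential\\ on an Arbitrary Convex Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be the potential of the complete K\"ahler-Einstein metric of a convex domain in $\C^n$ containing no complex line. We show that $e^{-(n+1)u/(2n)}$ is concave, and that its Hessian is negative definite unless the domain is a cone or contains a real line. We also show that this result is optimal: every $2$-jet that it allows occurs on some convex domain.
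\end{abstract}

\section{Introduction}
Let $g$ be a complete K\"ahler metric on a domain $\Omega\subset\C^n$ with $\mathrm{Ric}=-(n+1)g$. The function $u=u_\Omega=\frac1{n+1}\log\det(g_\ijbar)$ is a potential for $g$, and
\begin{align}\label{eq:KE}
\det(u_\ijbar)=e^{(n+1)u}\quad\text{in }\Omega.
\end{align}
Let $\cD$ be the class of domains in $\C^n$ that are biholomorphic to a bounded pseudoconvex domain. By Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}, each $\Omega\in\cD$ carries exactly one such metric. The class $\cD$ includes every convex domain that contains no complex line, and the other convex domains carry no such metric. We set
\begin{align}
\alpha=\frac{n+1}{2n},\qquad \rho=\rho_\Omega=e^{-\alpha u}=\big(\det(u_\ijbar)\big)^{-1/(2n)} .
\end{align}

Write $D^2$ for the real Hessian, and call a domain strictly convex if its boundary has positive principal curvatures. Hu and Sheng obtained the following result.
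\begin{oldtheorem}[Theorem 1.1 of \cite{HS}]
If $\Omega$ is bounded and strictly convex, with boundary of class $C^k$ for some $k\ge\max(3n+6,2n+9)$, then $D^2u>0$ in $\Omega$.
\end{oldtheorem}

Our main theorem keeps only the hypothesis of convexity and strengthens the conclusion. For convex $\Omega$, let $E_\Omega=\{\xi:\Omega+\R\xi=\Omega\}$ be the space of directions of real lines in $\Omega$. We call $\Omega$ a cone with vertex $a$ if $s(\Omega-a)=\Omega-a$ for all $s>0$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$ be a convex domain containing no complex line. Then $\rho$ is concave; equivalently,
\begin{align}\label{eq:main}
D^2u\ \ge\ \frac{n+1}{2n}\,du\otimes du .
\end{align}
At every point $z\in\Omega$,
\[
\ker D^2u=E_\Omega,\qquad
\ker D^2\rho=\begin{cases}E_\Omega\oplus\R(z-a)&\text{if $\Omega$ is a cone with vertex $a$,}\\ E_\Omega&\text{if $\Omega$ is not a cone.}\end{cases}
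\]
In particular, $D^2u>0$ if and only if $\Omega$ contains no real line, and $D^2\rho<0$ on every bounded convex domain.
\end{theorem}

The next theorem shows that nothing more can be said about the $2$-jet of $u$ at a point, even for the domains considered in \cite{HS}. Let $J$ be multiplication by $\sqrt{-1}$. A real quadratic form $H$ on $\C^n$ has Hermitian part $A_H(\xi)=\frac14(H(\xi)+H(J\xi))$. For $H=D^2u$ this is the Levi form $u_\ijbar\xi^i\overline{\xi^j}$, so by \eqref{eq:KE} the value of $u$ at a point is determined by $D^2u$ there.

\begin{theorem}\label{thm:jets}
Let $p$ be a real linear form and $H$ a real quadratic form on $\C^n$.
\begin{enumerate}
\item[(i)] There is a convex domain $\Omega\ni0$, containing no complex line, with $du(0)=p$ and $D^2u(0)=H$ if and only if $A_H>0$ and $H-\alpha p^2\ge0$.
\item[(ii)] There is such a domain that is bounded and strictly convex, with real analytic boundary, if and only if $H-\alpha p^2$ is positive definite.
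\end{enumerate}
In particular, for each $\beta>\alpha$ there is a domain as in (ii) on which $e^{-\beta u}$ is not superharmonic, and hence not concave.
\end{theorem}

The concavity of $\rho$ comes from a Schwarz lemma on products of domains. The same lemma gives a Brunn--Minkowski inequality, which needs no convexity.

\begin{theorem}\label{thm:BM}
Let $\Omega_1,\Omega_2,\Omega\in\cD$ with $\Omega_1+\Omega_2\subset\Omega$. For $z\in\Omega_1$ and $w\in\Omega_2$,
\[
\rho_\Omega(z+w)\ge\rho_{\Omega_1}(z)+\rho_{\Omega_2}(w).
\]
Equality holds if and only if $\Omega_1=z+r_1D$, $\Omega_2=w+r_2D$ and $\Omega=z+w+(r_1+r_2)D$ for a convex domain $D\ni0$ and some $r_1,r_2>0$.
\end{theorem}

It also makes the theorem of Hu and Sheng quantitative. By Blaschke's rolling theorem, the hypothesis below holds for a bounded convex domain with $C^2$ boundary whose principal curvatures are at least $1/R$.

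\begin{theorem}\label{thm:R}
Let $\Omega$ be the interior of an intersection of closed balls of radius $R$. Then
\begin{align}\label{eq:R}
D^2\rho\le-\frac1R\,I,\qquad\text{and hence}\qquad D^2u\ge\alpha\,du\otimes du+\frac{2n}{(n+1)R^2}\,I .
\end{align}
Moreover, the regular level sets of $u$ have principal curvatures at least $1/R$.
\end{theorem}

The ball shows that the curvature bound is sharp. At its center $D^2\rho=-(1+\frac1n)R^{-1}I$, so the constant $1$ in the first inequality is the best one independent of $n$. For fixed $n$ the best constant lies in $[1,1+\frac1n]$, and we do not determine it.

\begin{corollary}\label{cor}
On a convex domain containing no complex line, $u^\ijbar u_iu_{\overline j}\le\frac{2n}{n+1}$, and the bottom of the $L^2$ spectrum of $-u^\ijbar\partial_\ijbar$ is at least $\frac{n(n+1)}8$. The polydisc shows that both constants are sharp.
\end{corollary}

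For $n=1$ and simply connected $\Omega$, $\rho$ is the conformal radius. Its concavity on convex domains is due to Minda and Wright \cite{MW}; see also \cite{CF,Gu}. In that case \eqref{eq:main} is Trimble's coefficient inequality \cite{Tr}. For $n\ge2$, Li \cite{Li} showed that convexity of $\Omega$ does not make Fefferman's function $-e^{-u}$ plurisubharmonic. Theorems \ref{thm:main} and \ref{thm:jets} show that $-e^{-\beta u}$ is plurisubharmonic on all convex domains exactly when $0<\beta\le\alpha$ (among positive $\beta$).

The closest result in higher dimensions concerns the Bergman kernel $K$. Xiong \cite{X} proved that $K^{-1/(2n)}$ is concave on convex domains, together with a Brunn--Minkowski inequality and a gradient bound, and that $\log K$ is strictly convex along segments when $\Omega$ contains no real line. His tool is Berndtsson's theorem on plurisubharmonic variation. For convex domains, his argument combined with the K\"ahler-Einstein variation theorem of Tsuji \cite{Ts} and Choi \cite{Ch} offers another route to the non-strict inequalities in Theorems \ref{thm:main} and \ref{thm:BM}. We use instead a maximum principle in several points, in the manner of Korevaar \cite{K} and Alvarez--Lasry--Lions \cite{ALL}.

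The inverse convexity condition left open in \cite{HS} has since been proved by Chen, Li and Ma \cite{CLM}; we do not need it. To find the kernels in Theorem \ref{thm:main} we use equation \eqref{eq:Lc}, which is a case of Schumacher's equation for the geodesic curvature of a family \cite{S}. For families of translates it is the identity of \cite{HS}, whose analogue for $\det(u_\ijbar)=1$ was used in \cite{CHS} to prove a constant rank theorem.

\section{Proof of the Main Theorem}
Subsection \ref{sec:facts} collects the known facts that we use. Subsection \ref{sec:schwarz} proves the Schwarz lemma and the concavity of $\rho$. Subsections \ref{sec:eqc} and \ref{sec:kernel} determine where the Hessian degenerates. Throughout, a Hermitian form $A$ is identified with a matrix by $A(\xi)=\xi^*A\xi$.

\subsection{Known Facts about the Potential}\label{sec:facts}
Let $\Omega\in\cD$.
\begin{enumerate}
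\item[(F1)] \cite{CY,MY} The function $u_\Omega$ is the only smooth strictly plurisubharmonic solution of \eqref{eq:KE} whose metric is complete. It is real analytic. By uniqueness, $\rho_{f(\Omega)}\circ f=|\det f'|^{1/n}\rho_\Omega$ for every biholomorphism $f$.
\item[(F2)] \cite{CY,MY} On a smoothly bounded strictly pseudoconvex domain $D$, the function $u_D$ tends to $+\infty$ at $\partial D$. If such domains $D\Subset\Omega$ increase to $\Omega$, then $u_D$ decreases to $u_\Omega$.
\item[(F3)] (Yau's Schwarz lemma \cite{Y}.) If $\ell$ is holomorphic on $\Omega$ and $\re\ell<1$, then
\begin{align}\label{eq:yau}
u_\ijbar\xi^i\overline{\xi^j}\ge c_n\frac{|d\ell(\xi)|^2}{(1-\re\ell)^2},
\end{align}
where $c_n>0$ depends only on $n$.
\end{enumerate}
For the unit ball $B$ we have $\rho_B=(1-|z|^2)^\alpha$.

Suppose that $\Omega\ni0$ is convex and contains no complex line. Let $\Omega^\circ$ be the set of complex linear forms $\ell$ with $\re\ell<1$ on $\Omega$. It is compact and convex, and its support function is the Minkowski functional of $\Omega$. It spans the dual of $\C^n$, since a nonzero vector annihilated by $\Omega^\circ$ would span a complex line in $\Omega$. A basis $\ell_1,\dots,\ell_n\in\Omega^\circ$ places $\Omega$ in the product of half-planes $\Pi=\{\re\ell_j<1,\ 1\le j\le n\}$. Hence $\Omega\in\cD$.

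\subsection{A Schwarz Lemma on Products}\label{sec:schwarz}
Let $\Omega_1,\dots,\Omega_k,\Omega\in\cD$, with potentials $u_1,\dots,u_k,u$, and let $F:\Omega_1\times\dots\times\Omega_k\to\Omega$ be holomorphic. Denote by $F_j$ the $n\times n$ Jacobian matrix of $F$ with respect to the $j$-th factor.

\begin{proposition}\label{prop:schwarz}
At every point $x=(x_1,\dots,x_k)$ where all the $F_j$ are invertible,
\begin{align}\label{eq:schwarz}
\sum_{j=1}^k|\det F_j(x)|^{1/n}\rho_{\Omega_j}(x_j)\le\rho_\Omega(F(x)).
\end{align}
\end{proposition}

\begin{proof}
For weights $\theta_j>0$ with sum $1$, define
\begin{align}\label{eq:Psi}
\Psi=u\circ F-\sum_j\theta_ju_j+\frac1{n+1}\sum_j\theta_j\log\big|\det(\theta_j^{-1}F_j)\big|^2 .
\end{align}
Where the $F_j$ are invertible, the last sum is pluriharmonic. If $A$ and $A_j$ are the Levi forms of $u$ at $F(x)$ and of $u_j$ at $x_j$, the Levi form of $\Psi$ is therefore
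\[
Q(\xi_1,\dots,\xi_k)=A\Big(\sum_jF_j\xi_j\Big)-\sum_j\theta_jA_j(\xi_j).
\]
Take $G_j$ and $Z_1,\dots,Z_n$ from Lemma \ref{lem:LA}. That lemma and \eqref{eq:KE} give
\begin{align}\label{eq:LPsi}
\sum_{l=1}^nQ(Z_l)\ \ge\ \log\det A+\sum_j\theta_j\log\det G_j\ =\ (n+1)\Psi .
\end{align}

Now replace each $\Omega_j$ by a smoothly bounded strictly pseudoconvex domain $D_j\Subset\Omega_j$. By (F2), the resulting function $\Psi$ tends to $-\infty$ at the boundary of $D_1\times\dots\times D_k$. Unless it is identically $-\infty$, it attains its maximum at an interior point where all the $F_j$ are invertible. There $Q\le0$, so the maximum is nonpositive by \eqref{eq:LPsi}. Letting $D_j$ increase to $\Omega_j$, we obtain $\Psi\le0$ for the original domains.

Finally, put $a_j=|\det F_j(x)|^{1/n}\rho_{\Omega_j}(x_j)/\rho_\Omega(F(x))$. Then $\alpha\Psi(x)=\sum\theta_j\log(a_j/\theta_j)$. The choice $\theta_j=a_j/\sum_i a_i$ gives $\log\sum_i a_i\le0$.
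\end{proof}

The case $k=1$ is the usual Schwarz lemma for volume forms, and it shows that $\rho_\Omega$ increases with $\Omega$.

Let $\Omega\ni0$ be convex and contain no complex line. The map $F(z,w)=(1-t)z+tw$ sends $\Omega\times\Omega$ into $\Omega$ for $0<t<1$, and \eqref{eq:schwarz} says that $\rho$ is concave. This is equivalent to \eqref{eq:main}, because
\begin{align}\label{eq:S}
S:=D^2u-\alpha\,du\otimes du=-\frac{D^2\rho}{\alpha\rho}.
\end{align}

We also record that
\begin{align}\label{eq:blowup}
u(z)\to+\infty\quad\text{as }z\to q\in\partial\Omega .
\end{align}
Indeed, choose the basis in Subsection \ref{sec:facts} with $\re\ell_1(q)=1$. Then $\rho_\Omega\le\rho_\Pi=C\prod_j(1-\re\ell_j)^{1/n}$, which tends to $0$ at $q$.

\subsection{An Equation for the Second Variation}\label{sec:eqc}
For the rest of this section, $\Omega\ni0$ is convex and contains no complex line. Fix $\lambda\in\R$ and $\xi\in\C^n$. By (F1), for small real $t$ the potential of $(1+\lambda t)\Omega-t\xi$ is
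\begin{align}
\psi(t,z)=-\frac1\alpha\log\left[(1+\lambda t)\,\rho\Big(\frac{z+t\xi}{1+\lambda t}\Big)\right].
\end{align}
Since $\rho$ is concave, so is $(s,z)\mapsto s\rho(z/s)$ for $s>0$. Hence $\psi$ is convex in $(t,z)$. Let $f=\partial_t\psi$ and $h=\partial_t^2\psi$ at $t=0$. Differentiating, we find
\begin{align}\label{eq:fh}
f=du(\xi-\lambda z)-\frac\lambda\alpha,\qquad h=S(\xi-\lambda z)+\alpha f^2 .
\end{align}

Let $L=u^\ijbar\partial_\ijbar$, and take norms and covariant derivatives in the K\"ahler-Einstein metric. Differentiating $\log\det(\psi_\ijbar)=(n+1)\psi$ once and twice in $t$ gives
\begin{align}\label{eq:Lf}
Lf=(n+1)f,\qquad Lh=(n+1)h+|f_\ijbar|^2 .
\end{align}
Write $|\partial f|^2=u^\ijbar f_if_{\overline j}$. Bochner's formula, with $\mathrm{Ric}=-(n+1)g$, reads
\[
L|\partial f|^2=|f_\ijbar|^2+|f_{;ij}|^2+2\re\big(u^\ijbar(Lf)_if_{\overline j}\big)-(n+1)|\partial f|^2 .
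\]
Thus $c=h-|\partial f|^2$ satisfies
\begin{align}\label{eq:Lc}
Lc-(n+1)c=-|f_{;ij}|^2 .
\end{align}

Define $V:\Omega\to\C^n$ by $V^i=-u^\ijbar f_{\overline j}$. Then $df(V)=-2|\partial f|^2$ and $D^2u(V)+D^2u(JV)=4|\partial f|^2$. Evaluating the Hessian of $\psi$ at $(0,z)$ on the vector $(2,V)\in\R\times\C^n$, we get
\begin{align}\label{eq:cpos}
4c=D^2\psi\big((2,V)\big)+D^2u(JV).
\end{align}
Both terms on the right are nonnegative.

\subsection{Finding the Kernel with the Strong Maximum Principle}\label{sec:kernel}
\begin{proposition}\label{prop:kernel}
For $\lambda\in\R$ and $\xi\in\C^n$, the following are equivalent:
\begin{enumerate}
\item[(a)] at the origin, $S(\xi)=0$ and $\lambda=\alpha\,du(\xi)$;
\item[(b)] $\Omega+t\xi=(1+\lambda t)\Omega$ for all small real $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
If (b) holds, $\psi$ does not depend on $t$. Then $f=h=0$, and (a) follows from \eqref{eq:fh}.

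Assume (a). Then $h(0)=0$. Since $c\ge0$, it follows that $c(0)=0$ and $V(0)=0$. By \eqref{eq:Lc} and the strong maximum principle, $c\equiv0$. Now \eqref{eq:Lc} gives $f_{;ij}\equiv0$, which means that $V$ is holomorphic, and \eqref{eq:cpos} gives $D^2u(JV)\equiv0$. In view of \eqref{eq:main},
\[
du(JV)\equiv0,\qquad D^2u(JV,\cdot)\equiv0 .
\]
Differentiate the first identity in a direction $\eta$ and use the second. This gives $du(JV'\eta)=0$ for every $\eta$, where $V'$ is the derivative of $V$. As $V'$ is complex linear, we conclude that $u_i\,\partial_kV^i=0$ for all $k$. Applying $\partial_{\overline j}$ gives $u_\ijbar\,\partial_kV^i=0$. So $V$ is constant, and therefore zero. Hence $f$ is constant, and $f\equiv0$ by \eqref{eq:Lf}.

By \eqref{eq:fh}, $u$ is an affine function of time along the trajectories of the vector field $\xi-\lambda z$. This field is complete on $\C^n$, and by \eqref{eq:blowup} no trajectory in $\Omega$ reaches $\partial\Omega$ in finite time. Its flow therefore preserves $\Omega$. Up to a change of time parameter the flow is $z\mapsto(z+t\xi)/(1+\lambda t)$, which proves (b).
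\end{proof}

For $\lambda=0$, condition (b) says that $\xi\in E_\Omega$. For $\lambda\ne0$, it says that $\Omega$ is a cone with vertex $\xi/\lambda$. The pairs $(\lambda,\xi)$ satisfying (a) form a linear space, because $S\ge0$. So the vertices, if there are any, form a coset $a+E_\Omega$. Here $a\notin E_\Omega$, since a convex cone that contains its vertex as an interior point is $\C^n$.

By \eqref{eq:S}, $\ker D^2\rho(0)$ is thus $E_\Omega\oplus\R a$ for a cone, and $E_\Omega$ otherwise. The kernel of $D^2u(0)=S+\alpha\,du\otimes du$ consists of the vectors $\xi$ that satisfy (a) with $\lambda=0$, so it is $E_\Omega$. Any point of $\Omega$ can be taken as the origin, and Theorem \ref{thm:main} is proved. \qed

\section{Proof of the Optimality Theorem}
The necessity statements in Theorem \ref{thm:jets} follow from Theorem \ref{thm:main}. For sufficiency, we attach an explicit domain to each pair $(p,H)$. We cannot compute its potential, but Proposition \ref{prop:kernel} gives enough information to compute the degree of the map that sends $(p,H)$ to the jet of this potential. Subsection \ref{sec:cont} shows that this map is continuous, and Subsection \ref{sec:degree} finds the degree.

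\subsection{Dependence on the Domain}\label{sec:cont}
\begin{lemma}\label{lem:cont}
Let $\Omega_m$ and $\Omega$ be convex domains containing $0$ and no complex line. If the Minkowski functionals of $\Omega_m$ converge pointwise to that of $\Omega$, then $u_{\Omega_m}\to u_\Omega$ in $C^\infty_{\rm loc}(\Omega)$.
\end{lemma}

\begin{proof}
The functionals are convex, so they converge locally uniformly. Hence each compact subset of $\Omega$ lies in $\Omega_m$ for large $m$, and $\Omega_m^\circ\to\Omega^\circ$ in the Hausdorff metric.

Fix a compact set $K\subset\Omega$ and take $m$ large. Approximate a basis in $\Omega^\circ$ by elements of $\Omega_m^\circ$ and apply \eqref{eq:yau}. This bounds the Levi form of $u_{\Omega_m}$ below on $K$ by a positive constant. Comparison with small balls bounds $u_{\Omega_m}$ above on $K$. By \eqref{eq:KE}, both $u_{\Omega_m}$ and its Levi form are then bounded on $K$. Since $D^2u_{\Omega_m}\ge0$, the real Hessian is bounded too. All these bounds are independent of $m$.

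The equation $\log\det(u_\ijbar)=(n+1)u$ is concave, and it is locally uniformly elliptic along our sequence. By the Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT}, every subsequence has a further subsequence converging in $C^\infty_{\rm loc}(\Omega)$ to a solution $u_\infty$ of \eqref{eq:KE}. The limit satisfies \eqref{eq:yau} for all $\ell\in\Omega^\circ$.

Consider a path from $0$ of finite length in the metric of $u_\infty$. By \eqref{eq:yau}, $\log(1-\re\ell)$ is bounded along it, and then so is $|\ell|$, uniformly in $\ell\in\Omega^\circ$. The path therefore stays in a compact subset of $\Omega$. So the metric is complete, and $u_\infty=u_\Omega$ by (F1).
\end{proof}

\subsection{A Degree Argument}\label{sec:degree}
In this subsection $S$ denotes $H-\alpha p^2$. Let
\[
\cA=\{(p,H):A_H>0,\ S\ge0\},\qquad \cK=\{(p,H)\in\cA:A_H=I\}.
\]
For each $\xi$, the number $S(\xi)$ is a concave function of $(p,H)$, so both sets are convex. The set $\cK$ is compact, since $\alpha p^2\le H\le4|\cdot|^2$ on it.

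We regard $\cK$ as a subset of the affine space $\{A_H=I\}$. Its interior is then $\{S>0\}$. Indeed, that set is open and contains $(0,2|\cdot|^2)$. Every interior point is a proper convex combination of this pair and a point of $\cK$, and so has $S>0$ by concavity. Thus $\partial\cK$ consists of the pairs in $\cK$ for which $S$ is singular.

An invertible complex linear map $T$ acts on $\cA$ by $(p,H)\mapsto(p\circ T,H\circ T)$ and preserves the rank of $S$. By (F1), it sends the jet of $u_\Omega$ at $0$ to that of $u_{T^{-1}\Omega}$. Taking $T=A_H^{-1/2}$ defines a continuous retraction $\pi:\cA\to\cK$. It suffices to realize the pairs in $\cK$.

For $(p,H)\in\cK$ and $0\le\eps\le1$, define
\begin{align}
\Omega^\eps(p,H)=\{q_\eps<1\},\qquad q_\eps(z)=\sqrt{S(z)+\eps|z|^2}+\alpha p(z)+\eps|z|^2 .
\end{align}
This is a convex domain containing $0$. For $\eps>0$ it is bounded and strictly convex, with real analytic boundary. For $\eps=0$ it contains no complex line. Otherwise it would contain some $\C\xi$ with $\xi\neq0$, and homogeneity would give $\sqrt S\le-\alpha|p|$ on $\C\xi$. Then $S$ and $p$ would vanish on $\C\xi$, contrary to $A_H(\xi)>0$.

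Let $j_\eps(p,H)$ be the pair $(du(0),D^2u(0))$ for $\Omega^\eps(p,H)$. It lies in $\cA$ by Theorem \ref{thm:main}. The function $q_\eps$ is convex, vanishes at $0$, and is continuous in all its parameters. So the Minkowski functional of $\Omega^\eps(p,H)$ is continuous in $(\eps,p,H)$. By Lemma \ref{lem:cont}, so is $j_\eps(p,H)$. Consider the homotopy
\[
\Theta_s:\cK\to\cK,\qquad\Theta_s(y)=\pi\big((1-s)y+s\,j_0(y)\big),\qquad0\le s\le1,
\]
from the identity to $\pi\circ j_0$.

\medskip
\noindent{\bf Claim.} $\Theta_s(\partial\cK)\subset\partial\cK$ for all $s$.

\medskip
Let $(p,H)\in\partial\cK$. Choose $\xi\ne0$ with $S(\xi)=0$, and put $\lambda=\alpha p(\xi)$. Then $q_0(z+t\xi)=q_0(z)+\lambda t$. Since $q_0$ is positively homogeneous of degree one, $\Omega=\Omega^0(p,H)$ satisfies
\[
\Omega+t\xi=\{q_0<1+\lambda t\}=(1+\lambda t)\Omega
\]
for small $t$. By Proposition \ref{prop:kernel}, the pair $(p',H')=j_0(p,H)$ has
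\[
p'(\xi)=\lambda/\alpha=p(\xi),\qquad H'(\xi)=\alpha p'(\xi)^2=H(\xi).
\]
So $S(\xi)=0$ along the whole segment from $(p,H)$ to $(p',H')$. Since $\pi$ preserves the rank of $S$, the claim follows.

\medskip
By the claim, $\pi\circ j_0$ has Brouwer degree $1$ at every interior point of $\cK$. Its image is compact and contains the interior, so it is all of $\cK$. This proves (i).

Fix an interior point $y$ of $\cK$. As $\eps\to0$, the maps $\pi\circ j_\eps$ converge uniformly to $\pi\circ j_0$. For small $\eps>0$ they therefore also have degree $1$ at $y$. So $y$ is the jet of a complex linear image of some $\Omega^\eps(p,H)$. This proves (ii).

Finally, let $\beta>\alpha$, and apply (ii) with $p\ne0$ and $H=\alpha p^2+\delta|\cdot|^2$. At the origin,
\[
D^2e^{-\beta u}=\beta e^{-\beta u}\big((\beta-\alpha)p^2-\delta|\cdot|^2\big),
\]
which has positive trace for small $\delta>0$. \qed

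\section{Proofs of the Remaining Results}
\subsection{The Brunn--Minkowski Inequality}
The inequality in Theorem \ref{thm:BM} is Proposition \ref{prop:schwarz} for $F(z,w)=z+w$. For the domains listed in the theorem, equality follows from (F1).

For the converse we use Bony's maximum principle \cite[Section 3]{B} in the following form. Let $X_1,\dots,X_r,Y$ be smooth real vector fields and let $\kappa\ge0$. If a smooth function $\Psi\le0$ satisfies $\sum X_l^2\Psi+Y\Psi\ge\kappa\Psi$, then every integral curve of an $X_l$ that meets $\{\Psi=0\}$ lies in that set.

Suppose that equality holds. After translations we may assume $z=w=0$. Put
\[
r_j=\rho_{\Omega_j}(0),\qquad\theta_j=\frac{r_j}{r_1+r_2},\qquad D_j=\frac{\Omega_j}{r_j},\qquad D=\frac{\Omega}{r_1+r_2}.
\]
The potentials of $D_1$, $D_2$ and $D$ vanish at $0$, and $F(x_1,x_2)=\theta_1x_1+\theta_2x_2$ maps $D_1\times D_2$ into $D$. The function $\Psi$ in \eqref{eq:Psi} is then smooth and nonpositive, and $\Psi(0,0)=0$. Since $4Q(Z)=D^2\Psi(Z)+D^2\Psi(JZ)$, inequality \eqref{eq:LPsi} has the form required by Bony's principle, for the $2n$ real vector fields $Z_l$ and $JZ_l$.

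On $\{\Psi=0\}$ we have $Q\le0$, so equality holds in \eqref{eq:LPsi}. By Lemma \ref{lem:LA}, $A_1=A_2=A$ there, and $Z_l=(A^{-1/2}e_l,A^{-1/2}e_l)$. Hence compositions of the flows of our $2n$ fields, started at $(0,0)$, stay in $\{\Psi=0\}$ and in the diagonal. At $(0,0)$ these fields form a real basis of the diagonal. By the inverse function theorem, the compositions fill a neighborhood of $(0,0)$ in the diagonal. So the three metrics agree near $0$.

By analyticity, the metrics agree on the component $W$ of $D_1\cap D_2\cap D$ that contains $0$. If one of the three domains were larger than $W$, some smooth path in it would start at $0$ and leave $W$. Up to its first exit point, the path has finite length in all three metrics. By completeness the exit point lies in all three domains, and hence in $W$, a contradiction. Thus $D_1=D_2=D$. Finally, $D$ is open and $\theta_1D+\theta_2D\subset D$, so $D$ is convex. \qed

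\subsection{Intersections of Balls}
Let $\Omega$ be as in Theorem \ref{thm:R}. Fix $x\in\Omega$ and a unit vector $\xi$. After a unitary change of coordinates, $\xi=e_1$. For $z,w\in\Omega$ and $b$ in the unit ball $B$, set
\[
F(z,w,b)=\frac{z+w}2+\frac{(z^1-w^1)^2}{8R}\,b .
\]
If a closed ball of radius $R$ and center $a$ contains $\Omega$, the parallelogram law gives
\[
\Big|\frac{z+w}2-a\Big|\le\sqrt{R^2-\frac{|z-w|^2}4}\le R-\frac{|z-w|^2}{8R}.
\]
So $F(z,w,b)$ lies in every such ball. It lies in the interior $\Omega$ of their intersection, because a small common translation of $z$ and $w$ translates $F$ by the same vector.

Take $b\in B$ with $\re b^1=0$. At the point $(x+\eps\xi,x-\eps\xi,b)$, with $\eps>0$ small,
\[
|\det F_1|=|\det F_2|=2^{-n}\Big|1+\frac{\eps b^1}R\Big|\ge2^{-n},\qquad F_3=\frac{\eps^2}{2R}I .
\]
Proposition \ref{prop:schwarz} with $k=3$ gives
\[
\rho\Big(x+\frac{\eps^2}{2R}b\Big)\ge\frac{\rho(x+\eps\xi)+\rho(x-\eps\xi)}2+\frac{\eps^2}{2R}\rho_B(b).
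\]
Comparing the terms of order $\eps^2$, we obtain
\begin{align}\label{eq:Rb}
-R\,D^2\rho(\xi)\ge(1-|b|^2)^\alpha-d\rho(b)
\end{align}
at $x$, for every $b\in B$ orthogonal to $\xi$ in the real inner product.

The choice $b=0$ gives the first inequality in \eqref{eq:R}. The second follows from \eqref{eq:S}, since $\rho\le R$ by comparison with a ball containing $\Omega$. If $\nabla\rho(x)\ne0$ and $\xi$ is tangent to the level set through $x$, let $b\to-\nabla\rho/|\nabla\rho|$ in \eqref{eq:Rb}. The normal curvature $-D^2\rho(\xi)/|\nabla\rho|$ is then at least $1/R$. This proves Theorem \ref{thm:R}. \qed

\subsection{The Gradient and the Spectrum}
Evaluating \eqref{eq:main} on $\xi$ and $J\xi$ and adding gives $u_\ijbar\xi^i\overline{\xi^j}\ge\alpha|u_i\xi^i|^2$. This is the bound $|\partial u|^2\le1/\alpha$.

The passage to the spectrum is standard; compare \cite{CCL}. Since $Lu=n$, the positive function $\varphi=e^{-(n+1)u/4}$ satisfies
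\[
-L\varphi=\Big(\frac{n(n+1)}4-\frac{(n+1)^2}{16}|\partial u|^2\Big)\varphi\ge\frac{n(n+1)}8\,\varphi .
\]
By Barta's inequality, the spectrum of $-L$ is bounded below by $n(n+1)/8$.

On the unit polydisc, $u=-\frac2{n+1}\sum\log(1-|z^i|^2)+\text{const}$. So $|\partial u|^2=\frac2{n+1}\sum|z^i|^2$, whose supremum is $\frac{2n}{n+1}$. Also, $L$ is $\frac{n+1}2$ times the sum of the operators $(1-|z^i|^2)^2\partial_i\partial_{\overline i}$ on the $n$ discs, and the spectrum of the negative of each begins at $\frac14$. Hence the spectrum of $-L$ begins at $n(n+1)/8$. This proves Corollary \ref{cor}. \qed

\appendix
\section{A Linear Algebra Lemma}
The following lemma selects the directions in which we take the trace of the Levi form of $\Psi$. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$.

\begin{lemma}\label{lem:LA}
Let $A,A_1,\dots,A_k$ be positive definite Hermitian $n\times n$ matrices, let $F_1,\dots,F_k$ be invertible, and let $\theta_j>0$ have sum $1$. Put
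\[
G_j=\theta_j^{-2}F_jA_j^{-1}F_j^*,\qquad G=\sum_j\theta_jG_j,\qquad Z_l=\big(\theta_j^{-1}A_j^{-1}F_j^*G^{-1/2}e_l\big)_{j=1}^k .
\]
Then the form $Q(\xi_1,\dots,\xi_k)=A(\sum F_j\xi_j)-\sum\theta_jA_j(\xi_j)$ satisfies
\[
\sum_{l=1}^nQ(Z_l)\ge\log\det A+\sum_j\theta_j\log\det G_j,
\]
with equality if and only if $G_1=\dots=G_k=A^{-1}$.
\end{lemma}

\begin{proof}
For $(\xi_1,\dots,\xi_k)=Z_l$, the definitions give $\sum F_j\xi_j=G^{1/2}e_l$ and $\sum\theta_jA_j(\xi_j)=1$. Therefore
\[
\sum_lQ(Z_l)=\tr(G^{1/2}AG^{1/2})-n\ge\log\det A+\log\det G .
\]
Here we applied $\mu-1\ge\log\mu$ to the eigenvalues of $G^{1/2}AG^{1/2}$, so equality holds exactly when $G=A^{-1}$. By the strict concavity of $\log\det$, we have $\log\det G\ge\sum\theta_j\log\det G_j$, with equality exactly when the $G_j$ coincide.
\end{proof}

\begin{thebibliography}{CLM26}
\bibitem[ALL97]{ALL} O. Alvarez, J.-M. Lasry, P.-L. Lions, {\em Convex viscosity solutions and state constraints}. J. Math. Pures Appl. 76 (1997), 265--288.

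\bibitem[B69]{B} J.-M. Bony, {\em Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}. Ann. Inst. Fourier 19 (1969), 277--304.

\bibitem[CF85]{CF} L. Caffarelli, A. Friedman, {\em Convexity of solutions of semilinear elliptic equations}. Duke Math. J. 52 (1985), 431--456.

\bibitem[CLM26]{CLM} C. Chen, J. Li, X.-N. Ma, {\em Brunn--Minkowski inequality for the first complex $\sigma_2$-Hessian eigenvalue}. arXiv:2606.25678.

\bibitem[CHS26]{CHS} H. Chen, J. Hu, L. Sheng, {\em Pogorelov interior estimates and a Liouville theorem for the complex Monge--Amp\`ere equation}. arXiv:2609.18265.

\bibitem[CY80]{CY} S.-Y. Cheng, S.-T. Yau, {\em On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}. Comm. Pure Appl. Math. 33 (1980), 507--544.

\bibitem[CCL26]{CCL} Y.-W. L. Cho, Y.-J. Choi, K.-H. Lee, {\em A sharp lower bound for the spectrum of the Hodge Laplacian on K\"ahler hyperbolic manifolds and its applications}. arXiv:2602.18353.

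\bibitem[C15]{Ch} Y.-J. Choi, {\em Subharmonicity of the variations of K\"ahler-Einstein metrics on pseudoconvex domains}. arXiv:1501.02416.

\bibitem[GT01]{GT} D. Gilbarg, N. Trudinger, {\em Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem[G90]{Gu} B. Gustafsson, {\em On the convexity of a solution of Liouville's equation}. Duke Math. J. 60 (1990), 303--311.

\bibitem[HS26]{HS} J. Hu, L. Sheng, {\em Convexity of the potential function of the Einstein-K\"ahler metric on a convex domain}. arXiv:2603.10530.

\bibitem[K83]{K} N. Korevaar, {\em Convex solutions to nonlinear elliptic and parabolic boundary value problems}. Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem[L16]{Li} S.-Y. Li, {\em Plurisubharmonicity for the solution of the Fefferman equation and applications}. Bull. Math. Sci. 6 (2016), 287--309.

\bibitem[MW82]{MW} C. D. Minda, D. J. Wright, {\em Univalence criteria and the hyperbolic metric in convex regions}. Rocky Mountain J. Math. 12 (1982), 471--479.

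\bibitem[MY83]{MY} N. Mok, S.-T. Yau, {\em Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}. Proc. Sympos. Pure Math. 39, Part 1 (1983), 41--59.

\bibitem[S12]{S} G. Schumacher, {\em Positivity of relative canonical bundles and applications}. Invent. Math. 190 (2012), 1--56.

\bibitem[T75]{Tr} S. Y. Trimble, {\em A coefficient inequality for convex univalent functions}. Proc. Amer. Math. Soc. 48 (1975), 266--267.

\bibitem[T13]{Ts} H. Tsuji, {\em Dynamical construction of K\"ahler-Einstein metrics on bounded pseudoconvex domains}. Preprint, 2013.

\bibitem[X24]{X} Y. Xiong, {\em Convexity of the Bergman kernels on convex domains}. arXiv:2407.19254.

\bibitem[Y78]{Y} S.-T. Yau, {\em A general Schwarz lemma for K\"ahler manifolds}. Amer. J. Math. 100 (1978), 197--203.
\end{thebibliography}
\end{document}
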